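\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}\def\CC{{\mathbb C}}
\def\LL{{\mathcal L}}\def\JJ{{\mathcal J}}\def\NN{{\mathcal N}}\def\ZZ{{\mathcal Z}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}\def\var{\operatorname{var}}\def\osc{\operatorname{osc}}

\begin{document}
\title[Zeta Function for Arbitrary Hyperbolic Rational Maps]{Growth of the Zeta Function for Arbitrary Hyperbolic Rational Maps and a Superlinear Lower Bound for its Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Ruelle zeta function of every hyperbolic rational map satisfies $\log|Z(s)|\le C(1+|\Re s|)^{3-\delta}(1+|s|)^\delta$ in the whole plane, where $\delta$ is the dimension of the Julia set. Christianson obtained the bound in strips for totally disconnected Julia sets. In the opposite direction, for almost every $c$ in an open set of density one at infinity, the zeta function of $z^2+c$ has at least $r\exp(\frac1{50}\sqrt{\log r/\log\log r})$ zeros in $\{\Re s>-\epsilon,\ |\Im s|<r\}$ for arbitrarily large $r$. The earlier lower bound in strips was sublinear.
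\end{abstract}
\maketitle

\section{Introduction}
The density of resonances of a chaotic open system is expected to reflect the dimension of its trapped set. For Schottky groups, Guillop\'e, Lin and Zworski \cite{GLZ} proved the corresponding upper bound by estimating the Selberg zeta function. We study the same question for Julia sets.

Let $f$ be a hyperbolic rational map of degree at least two, with Julia set $\JJ$ of Hausdorff dimension $\delta$. For large $\Re s$ put
\begin{equation}\label{zeta}
Z(s)=\exp\Bigg(-\sum_{n\ge1}\frac1n\sum_{z\in\JJ,\ f^n(z)=z}\frac{|(f^n)'(z)|^{-s}}{|1-(f^n)'(z)^{-1}|^2}\Bigg).
\end{equation}
This is the Fredholm determinant of a transfer operator, as in \cite{R}. Extending work of Strain and Zworski \cite{SZ}, Christianson \cite[Theorem 1]{C} proved that $\log|Z(s)|\le C(1+|s|)^\delta$ in each vertical strip, provided that $\JJ$ is totally disconnected. His proof needs the components of an $h$-neighbourhood of $\JJ$ to have diameter $O(h)$. We remove the hypothesis and make the dependence on the strip explicit.

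\begin{theorem}\label{upper}
For every hyperbolic rational map of degree at least two, $Z$ is entire and there is a constant $C$ such that
\[
\log|Z(s)|\le C(1+|\Re s|)^{3-\delta}(1+|s|)^{\delta},\qquad s\in\CC .
\]
\end{theorem}

Let $\NN(K,r)$ count the zeros in $\{\Re s>-K,\ |\Im s|<r\}$ with multiplicity. Theorem \ref{upper} gives $\NN(K,r)=O(r^{1+\delta})$. For Cantor Julia sets, Christianson conjectured a matching lower bound when $K$ is large, and proved that $\NN(C/\epsilon,r)$ is not $O(r^{1-\epsilon})$. This leaves open whether the number of zeros is ever more than linear. Write $Z_c$ and $\NN_c$ for the functions attached to $z^2+c$.

\begin{theorem}\label{lower}
There is an open set $\mathcal U$ in the complement of the Mandelbrot set, with $\operatorname{area}(\mathcal U\cap\{|c|<r\})\sim\pi r^2$ as $r\to\infty$, such that for almost every $c\in\mathcal U$ and every $\epsilon>0$,
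\begin{equation}\label{low}
\NN_c(\epsilon,r)\ge r\exp\Big(\frac1{50}\sqrt{\frac{\log r}{\log\log r}}\Big)
\end{equation}
for arbitrarily large $r$. For these $c$, no power of $\log(2+|s|)$ bounds $\log|Z_c(s)|$ from above in $|\Re s|\le3$, even up to a constant factor.
\end{theorem}

We do not prove the conjectured lower bound $r^{1+\delta}$.

Later work on upper bounds has gone in other directions. For hyperbolic manifolds, Datchev and Dyatlov \cite{DD} removed the Schottky hypothesis from the resonance count by microlocal methods. For hyperbolic surfaces the exponent has been lowered in $\Re s>\delta/2$ \cite{N,D,Cu,So}. For rational maps, zero-free regions were found in \cite{OW,F}. The general lower bounds in strips for surfaces \cite{GZ} and for Axiom A flows \cite{JT} come from trace formulas and are sublinear, like the one in \cite{C}.

Theorem \ref{upper} uses the shrinking domains of \cite{GLZ}, together with covers by overlapping balls as in \cite{BJ}. For Theorem \ref{lower} we complexify the parameter, count zeros at one complex value, and return to real values by subharmonicity. This strategy is due to Christiansen \cite{Ch} in scattering theory, and was applied to transfer operators by Bandtlow and Naud \cite{BN}. The main task here is to find a complex value at which zeros of large height can be counted.

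Throughout, $s=\sigma+it$.

\section{Review of Julia sets}
Since $f$ is hyperbolic, $\JJ$ is not the whole sphere. After a conjugation, which does not change \eqref{zeta}, we may assume $\JJ\subset\CC$. Then $f^{-1}(\JJ)=\JJ$, the map $f$ has no poles or critical points on $\JJ$, and $|(f^n)'|>1$ on $\JJ$ for some $n$. The function $\varrho=\sum_{j=0}^{n-1}|(f^j)'|$ therefore satisfies
\begin{equation}\label{metric}
|f'|\,\varrho\circ f=\varrho-1+|(f^n)'|>\varrho\quad\text{on }\JJ .
\end{equation}
There is a measure on $\JJ$ giving mass comparable to $h^\delta$ to each ball of radius $h\le1$ centred on $\JJ$ \cite[Chapter 9]{PU}. Hence $\JJ$ can be covered by $O(h^{-\delta})$ balls of radius $h$.

\section{The transfer operator on $L^2$ spaces}
Regard $\JJ$ as a subset of $\RR^2\subset\CC^2$. For $x,y\in\RR^2$ put $\|x+iy\|=|x|+|y|$, and set
\[
Q(\zeta,h)=\{z\in\CC^2:\|z-\zeta\|<h/\varrho(\zeta)\},\qquad\Omega_h=\bigcup_{\zeta\in\JJ}Q(\zeta,h).
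\]
Let $H^2(\Omega)$ be the space of square integrable holomorphic functions on $\Omega$.

If $g$ is a branch of $f^{-1}$ near $\zeta\in\JJ$, then $g$ and $\log|g'|$ extend holomorphically to a ball in $\CC^2$ about $\zeta$. On this ball $g$ is injective, with Jacobian bounded below. The radius and the bounds are uniform in $\zeta$. Since $dg(\zeta)$ is a real similarity,
\[
\|g(z)-g(\zeta)\|\le|g'(\zeta)|\,\|z-\zeta\|+C\|z-\zeta\|^2 .
\]
By \eqref{metric} there are $\kappa<1$ and $h_0>0$ such that
\begin{equation}\label{contract}
g(Q(\zeta,h))\subset Q(g(\zeta),\kappa h),\qquad h\le h_0 .
\end{equation}
On $Q(\zeta,h)$ define $\LL(s)u=\sum_ge^{s\log|g'|}\,u\circ g$. If two of the sets $Q$ meet, their intersection is convex and contains an open subset of $\RR^2$, on which the two definitions agree. So $\LL(s)u$ is well defined on $\Omega_h$.

\begin{proposition}\label{norm}
For $h\le h_0$, the norm of $\LL(s):H^2(\Omega_{\kappa h})\to H^2(\Omega_h)$ is at most $\exp C(1+|\sigma|+h|t|)$.
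\end{proposition}
\begin{proof}
The extension of $\log|g'|$ is bounded, and its imaginary part is $O(h)$ on $\Omega_h$ because it is real on $\RR^2$. Cover $\Omega_{h_0}$ by finitely many of the balls above. On each, change variables by $g$ and use \eqref{contract}.
\end{proof}

\section{Estimates in terms of the dimension of $\JJ$}
Let $\nu_0\ge\nu_1\ge\cdots$ denote singular values.

\begin{proposition}\label{sing}
Fix $\kappa'\in(0,1)$. For $h\le h_0$ there is an integer $P\le Ch^{-\delta}$ such that the restriction map $H^2(\Omega_h)\to H^2(\Omega_{\kappa'h})$ satisfies $\nu_{Pm^2}\le C2^{-m}$ for all $m\ge0$.
\end{proposition}
\begin{proof}
Take a maximal $\eta h$-separated subset of $\Omega_{\kappa'h}$, and let $B_1,\dots,B_P$ be the Euclidean balls of radius $\eta h$ about its points. They cover $\Omega_{\kappa'h}$, and $P\le Ch^{-\delta}$. For small fixed $\eta$ the doubled balls lie in $\Omega_h$ and have bounded overlap.

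Vanishing to order $m$ at all the centres imposes at most $Pm^2$ linear conditions on $u$. Monomials are orthogonal on balls, so such a $u$ satisfies
\[
\|u\|^2_{L^2(\Omega_{\kappa'h})}\le\sum_j\|u\|^2_{L^2(B_j)}\le4^{-m}\sum_j\|u\|^2_{L^2(2B_j)}\le C4^{-m}\|u\|^2_{L^2(\Omega_h)} .
\]
The min-max principle gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By the two propositions, $\LL(s)$ is an entire family of trace class operators on $H^2(\Omega_h)$. Lemma \ref{trace} in the appendix shows that $\det(I-\LL(s))$ equals \eqref{zeta} for large $\sigma$. Thus $Z$ is entire and equals this determinant for every $h\le h_0$. With $B=C(1+|\sigma|+h|t|)$, Weyl's inequality $|\det(I-\LL)|\le\prod(1+\nu_l(\LL))$ gives
\[
\log|Z(s)|\le P\sum_{m\ge0}(2m+1)\log(1+e^B2^{-m})\le Ch^{-\delta}B^3 .
\]
Take $h=h_0(1+|\sigma|)/(1+|s|)$.
\end{proof}

\section{Counting Zeros in Strips and Polynomial Neighbourhoods}
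\begin{corollary}
For $K\ge1$, the number of zeros in $\{\Re s>-K,\ |\Im s-t_0|\le K\}$ is at most $CK^{3-\delta}(K+|t_0|)^\delta$. Hence $\NN(K,r)\le CK^{2-\delta}r^{1+\delta}$ for $1\le K\le r$.
\end{corollary}
\begin{proof}
By \eqref{zeta}, $|\log Z|\le1$ in some half-plane $\sigma\ge\sigma_0$. Apply Jensen's formula on a disc of radius $CK$ about $\sigma_0+it_0$, and then sum over $O(r/K)$ values of $t_0$.
\end{proof}
The choice $K=r^\alpha$ extends the bound $Cr^{1+2\alpha+\delta(1-\alpha)}$ of \cite{C} for the region $|\Re s|\le|\Im s|^\alpha$ to all hyperbolic maps.

\section{Lower Bounds on the Number of Zeros}
At height $T$, a small imaginary change of the parameter damps the periodic orbits. We choose it so that only the concatenations of two long words survive. On these the transfer operator is close to an invertible matrix of size about $\exp\sqrt{\log T/\log\log T}$, up to a constant in the exponent, and its determinant winds quickly.

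\subsection{A determinant for the shift}
Let $S$ be the shift on right-infinite sequences of two letters. Write $[w]$ for the cylinder of a word $w$ and $\var_nu=\max_{|w|=n}\osc_{[w]}u$. For a weight $G$ put $L_Gu(x)=\sum_aG(ax)u(ax)$. If $\sup|G|<1/2$, put
\begin{equation}\label{D}
D(G)=\exp\Big(-\sum_{n\ge1}\frac1n\sum_{S^nx=x}\prod_{j<n}G(S^jx)\Big).
\end{equation}
We need a quantitative form of a classical continuation result (compare \cite{H}).

\begin{lemma}\label{det}
Let $1\le K\le\Lambda$ and $0<\omega\le1/(32K)$. Then $D$ extends to the weights with $|G|\le K$ and $\var_nG\le\Lambda\omega^n$. On this class it is continuous in the uniform norm and holomorphic along holomorphic families. With an absolute constant $C$:
\begin{enumerate}
\item $\log|D(G)|\le C\Lambda^{1/2}$;
\item if $D(G)=0$, then $L_Gu=u$ for some $u$ with $\sup|u|=1$ and $\var_nu\le C\Lambda\omega^n$;
\item if $G$ lies in the space $V_m$ of functions of the first $m$ letters, then $D(G)=\det(I-L_G|_{V_m})$.
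\end{enumerate}
\end{lemma}
\begin{proof}
Call the letters $0,1$. Put $u_*=u(0^\infty)$ and $u_w=u(w10^\infty)-u(w0^\infty)$, so that $u=u_*+\sum_wu_w1_{[w1]}$. Use the Hilbert norm $\|u\|^2=|u_*|^2+\sum(2K)^{2|w|}|u_w|^2$, for which $\sup|u|\le2\|u\|$. We have
\[
(L_Gu)_w=\sum_aG(aw0^\infty)u_{aw}+\sum_aG_{aw}\,u(aw10^\infty).
\]
Let $(Eu)_w$ be the first sum and $(Eu)_*=0$. Then $\|E\|\le2^{-1/2}$, and $I-L_G=(I-E)(I-M)$ with $M=\sum_{j\ge0}E^j(L_G-E)$. Summing this series gives
\begin{equation}\label{rows}
|(Mu)_*|\le2K\sup|u|,\qquad|(Mu)_w|\le3\Lambda\omega^{|w|}\sup|u| .
\end{equation}
In the natural orthonormal basis, row $w$ of $M$ thus has norm at most $C\Lambda16^{-|w|}$. So $M$ is trace class, and we define $D(G)=\det(I-M)$.

Each row is continuous and holomorphic in $G$, and the rows are uniformly summable. Hence $D$ has the same properties. Hadamard's inequality and $\log(1+x)\le\sqrt x$ give (1). Applying \eqref{rows} to a solution of $u=Mu$ gives (2). In (3), $M$ takes values in $V_m$, where $E$ is nilpotent. Finally, \eqref{D} holds for $G\in V_m$ by computing traces, and in general by truncating $G$.
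\end{proof}

Continuation along $zG$, $|z|\le1$, shows that $D(G)$ depends only on the products of $G$ over periodic orbits.

\subsection{Multipliers of quadratic maps}
Write $c=-1/(4q^2)$, where $q=|q|e^{i\theta}$ is small and $0<\theta<\pi$. Then $z^2+c$ is conjugate to $(z^2-1)/(2q)$, whose inverse branches on $|z|\le2$ are
\[
g_a(z)=a\sqrt{1+2qz},\qquad a=\pm .
\]
For a word $u$ put $g_u=g_{u_1}\circ\dots\circ g_{u_n}$ and $d_u=g_u'(0)$. Uniformly in $u$ and $|z|\le2$,
\[
g_u''/g_u'=O(q),\qquad g_u'=d_u(1+O(q)),\qquad d_{au},\,d_{ua}=aq\,d_u(1+O(q)).
\]
Let $z(x)$ be the point of the Julia set coded by $x=x_0x_1\cdots$. Put $l_+=\log q$, $l_-=\log q-i\pi$, and
\[
\varphi(z)=-\tfrac12\log(1+2qz),\qquad\phi_q(x)=l_{x_0}+\varphi(z(x)),\qquad\tau_q=-\Re\phi_q .
\]
For a nonempty word $u$ let $\chi(u)=\sum_{j<|u|}\phi_q(S^ju^\infty)$ and $\vartheta(u)=\Im\chi(u)$. The periodic point $z(u^\infty)$ has multiplier $e^{-\chi(u)}$, and $e^{\chi(u)}=d_u(1+O(q))$.

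The series in \eqref{zeta} and the series \eqref{D} for $G=e^{-s\tau_q}$ differ by a series that converges absolutely for $\sigma>-1/2$. Therefore
\begin{equation}\label{same}
Z_c(s)\text{ and }D(e^{-s\tau_q})\text{ have the same zeros in }\sigma>-1/2 .
\end{equation}

Let $n_v(u)$ be the number of $j<|u|$ with $S^ju^\infty\in[v]$.

\begin{lemma}\label{expand}
For each word $w$, including the empty one, let $w^*$ be any one of the four words $awb$. Then
\[
\chi(u)=m_+n_+(u)+m_-n_-(u)+\sum_we_w\,n_{w^*}(u),
\]
where $m_a=l_a-aq+O(q^2)$ and $e_w=-4d_{w^*}(1+O(q))$. The errors are holomorphic near $q=0$, and uniform in $w$ and in the choices.
\end{lemma}
\begin{proof}
By telescoping, $\varphi(z(x))=\sum_{|v|\ge1}\gamma_v1_{[v]}(x)$, where
\[
\gamma_{vb}=\varphi(g_v(b))-\varphi(g_v(0))=-d_{vb}(1+O(q)).
\]
If $w^*=a'wb'$, the identities $n_v=\sum_an_{av}=\sum_bn_{vb}$ express $n_{awb}$ as $aba'b'\,n_{w^*}$ plus a combination of $n_{aw},n_{wb},n_w$ with coefficients $0,\pm1$.

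Truncate $\sum\gamma_vn_v$ at some length and make these substitutions, starting from the longest words. Let $\gamma'_v$ be the coefficient of $n_v$ once all longer words have been treated. Then $|\gamma'_v-\gamma_v|\le\sum|\gamma'_{v'}|$, the sum being over the eight extensions $v'=av,\,vb,\,avb$. Downward induction gives $|\gamma'_v|\le2|d_v|$, and hence $\gamma'_v=-d_v(1+O(q))$.

The final coefficient of $n_{w^*}$ is $\sum_{a,b}aba'b'\gamma'_{awb}=-4d_{w^*}(1+O(q))$. The leftover multiple of $n_\emptyset=n_++n_-$ is $O(q^2)$. Montel's theorem and dominated convergence let us remove the truncation along a subsequence.
\end{proof}

Cauchy's estimates give
\begin{equation}\label{deriv}
q\partial_qm_a=1-aq+O(q^2),\qquad q\partial_qe_w=|w^*|\,e_w(1+O(q)).
\end{equation}

\subsection{Selecting two words}
The construction below is modelled on Sturmian ground states \cite{B,EKM}. Start from $(A_0,B_0)=(+,-)$ and $w_0=\emptyset$. At each step make one of two moves:
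\[
\begin{array}{llll}
\text{I:}&(A_{n+1},B_{n+1})=(A_n,A_nB_n),&w_{n+1}=A_nw_n,&F_n={-}w_n{-},\\
\text{II:}&(A_{n+1},B_{n+1})=(B_nA_n,B_n),&w_{n+1}=B_nw_n,&F_n={+}w_n{+}.
\end{array}
\]
The words $A_n,B_n$ obtained in this way are called standard. Standard words are balanced: in two subwords of equal length, the numbers of plus signs differ by at most one \cite[Chapter 2]{L}. An \emph{$n$-concatenation} is an infinite concatenation of blocks $A_n$ and $B_n$.

\begin{lemma}\label{words}
\begin{enumerate}
\item $A_n$ ends with $+$, $B_n$ ends with $-$, $A_nB_n=w_n{+}{-}$ and $B_nA_n=w_n{-}{+}$. An $n$-concatenation begins with $w_n{+}$ if its first block is $A_n$, and with $w_n{-}$ otherwise.
\item In an $n$-concatenation, $w_n$ occurs exactly at the starts of the blocks.
\item A word occurs in an $N$-concatenation if and only if it contains none of $F_0,\dots,F_{N-1}$.
\item If $|w|<|w_N|$, then ${+}w{+}$ or ${-}w{-}$ contains one of $F_0,\dots,F_{N-1}$.
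\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is a direct induction. For (2) and (3) we treat move I; move II is symmetric. The word $w_{n+1}=A_nw_n$ begins with $w_n{+}$. So it occurs only at the start of a block $A_n$, and each such block starts a block of level $n+1$. This gives (2).

In a two-sided $n$-concatenation, the occurrences of $F_n$ mark exactly the junctions $B_n|B_n$. The $(n+1)$-concatenations are those without such junctions. Suppose a subword $u$ avoids $F_n$. Then each marker starts before $u$ or ends after it. Replace by $A_n$ all blocks before the last junction of the first kind, and then all blocks after the first remaining junction. By (1) this leaves $u$ unchanged, which proves (3).

A word of length at most $|w_N|+1$ in an $N$-concatenation occurs in $A_Nw_N$ or in $B_Nw_N$. It therefore occurs in the standard word $A_NB_NA_NB_NA_N$. Balance and (3) give (4).
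\end{proof}

We choose the moves by Euclid's algorithm, applied to the arguments of the multipliers.

\begin{lemma}\label{euclid}
Let $\theta_0/\pi\in(0,1)$ be irrational. There are $c_0>0$ and a sector $\mathcal S=\{0<|q|<q_*,\ |\theta-\theta_0|<q_*\}$ such that for almost every $q\in\mathcal S$ some sequence of moves uses both I and II infinitely often and satisfies, for all $n$,
\[
\sin(\theta-\vartheta(A_nB_n))\ge c_0,\qquad|\vartheta(A_n)|,\ |\vartheta(B_n)|\le4/\min(|A_n|,|B_n|).
\]
\end{lemma}
\begin{proof}
Discard the null set of $q$ for which some $\vartheta(u)$ vanishes. Make move I if $\vartheta(A_nB_n)<0$ and move II otherwise. Then $\vartheta(A_n)>0>\vartheta(B_n)$ for all $n$. All $n$-concatenations begin with $w_n$, so
\[
|\chi(A_nB_n)-\chi(A_n)-\chi(B_n)|\le C(2|q|)^{|w_n|+1}.
\]
Hence $I_n=|B_n|\vartheta(A_n)-|A_n|\vartheta(B_n)$ changes by at most $C(|w_n|+2)(2|q|)^{|w_n|+1}$ at step $n$. It follows that $I_n=\pi+O(q)\le4$, so $\vartheta(A_n)\le4/|B_n|$ and $|\vartheta(B_n)|\le4/|A_n|$. If one move were repeated forever, the unchanged word would have $\vartheta=0$, which is excluded.

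As $|q|\to0$ and $\theta\to\theta_0$, each $\vartheta(u)$ tends to $n_+(u)\theta_0+n_-(u)(\theta_0-\pi)\ne0$. Run the algorithm with these limiting values. Then $\vartheta(A_nB_n)$ always lies in $(\theta_0-\pi,\theta_0)$, and $4/\min(|A_n|,|B_n|)\le\frac12\sin\theta_0$ for some $n=n_0$. For small $q_*$ the two algorithms agree up to step $n_0$, and the bound on the sine follows for $n\le n_0$ by continuity. For $n>n_0$ it follows from $|\vartheta(A_nB_n)|\le\frac12\sin\theta_0$, since $\vartheta(A_nB_n)$ is one of $\vartheta(A_{n+1})$, $\vartheta(B_{n+1})$.
\end{proof}

We may decrease $q_*$ further, depending only on $\theta_0$. Fix $q=q_0$ as in the lemma. Take a large $N$ such that the last two moves leading to $(A_N,B_N)$ differ, and let $p=\min(|A_N|,|B_N|)$. Then
\[
\max(|A_N|,|B_N|)\le2p,\qquad|w_N|=|w_{N-1}|+p\le3p-2,
\]
and $p$ can be taken arbitrarily large. Let $\mathcal F=\bigcup_{n<N}[F_n]$, and let $X$ be the set of sequences containing no $F_n$ with $n<N$. Put $\omega=|q_0|^{3/4}$ and $\|u\|_\omega=\sup|u|+\sup_n\omega^{-n}\var_nu$.

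\begin{proposition}\label{potential}
There are $\alpha\in[-1,1]$, $\beta\in\CC$ with $|\beta|=1$, $R\in[1,|q_0|^{-3p}]$, and a real function $\psi$ with $\|\psi\|_\omega\le C$, such that
\[
\sum_{j<|u|}\psi(S^ju^\infty)=\Re\big(\alpha\chi(u)+\beta q\partial_q\chi(u)\big)\big|_{q=q_0}
\]
for every nonempty word $u$, and
\[
R\psi\ge-e^{-p}\text{ everywhere},\qquad|R\psi|\le e^{-p}\text{ on }X,\qquad R\psi\ge e^p\text{ on }\mathcal F .
\]
\end{proposition}
\begin{proof}
In Lemma \ref{expand} take $w_n^*=F_n$ for $n<N$. For every other $w$ with $|w|<|w_N|$, use Lemma \ref{words}(4) to choose $w^*$ properly containing some $F_n$, $n<N$.

The two real linear equations $\Re(\alpha m_\pm+\beta q\partial_qm_\pm)=0$ have a nonzero solution in $\RR\times\CC$. Their sum and difference show that $\alpha\log|q|+\Re\beta$ and $\Re((\alpha+\beta)q)$ are $O((|\alpha|+|\beta|)q^2)$. So we can normalize to $|\beta|=1$, with $\alpha=o(1)$ and $\beta=ie^{-i\theta}+o(1)$ as $q\to0$, uniformly in $N$. The function
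\[
\psi_0=\sum_wh_w1_{[w^*]},\qquad h_w=\Re(\alpha e_w+\beta q\partial_qe_w),
\]
then has the required periodic sums.

For $|u|\ge2$ put $\langle u\rangle=|u||d_u|$. Adding a letter at either end multiplies $\langle u\rangle$ by at most $2|q|$, and $(|q|/2)^{|u|}\le\langle u\rangle\le(2|q|)^{|u|}$. By \eqref{deriv}, $|h_w|\le5\langle w^*\rangle$. Since ${+}w_n{-}$ is a cyclic rotation of $A_nB_n$, we have $e_{w_n}=4e^{\chi(A_nB_n)}(1+O(q))$. Therefore, for $n<N$,
\[
h_{w_n}=4\langle F_n\rangle\big(\sin(\theta-\vartheta(A_nB_n))+o(1)\big)\ge3c_0\langle F_n\rangle .
\]

Put $P=\sum_{n<N}\langle F_n\rangle1_{[F_n]}$ and $b_*=(2|q|)^{|w_N|+2}$. At any point, the terms of $\psi_0$ with $|w|\ge|w_N|$ have total modulus at most $10b_*$. Each remaining term with $w\notin\{w_n\}$ has $w^*=uF_nu'$ with $(|u|,|u'|)\ne(0,0)$. At a given point, $n$, $|u|$ and $|u'|$ determine this term. Thus
\[
\psi_0\ge(3c_0-20|q|)P-10\sum_{j\ge1}(2|q|)^jP\circ S^j-10b_* .
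\]
Define $\psi=\psi_0+10\sum_{j\ge1}(2|q|)^j(P\circ S^j-P)$, which has the same periodic sums. Then $\psi\ge c_0P-10b_*$ everywhere, $|\psi|\le10b_*$ on $X$, and $\var_n\psi\le C(n+1)(2|q|)^n$. With $R=|q|^{p/2-|w_N|-2}$ we have $Rb_*\le8^p|q|^{p/2}$ and $R\langle F_n\rangle\ge8^{-p}|q|^{-p/2}$ for $n<N$. The inequalities follow.
\end{proof}

\subsection{Zeros for a complex parameter}
Fix $\epsilon\in(0,1/8)$. From now on constants may depend on $q_0$ and $\epsilon$, and $p\to\infty$.

Rename the blocks $A_N,B_N$ as $0,1$, in such an order that the numbers $\ell_a=-\Re\chi(a)$ satisfy $\ell_0\le\ell_1$. Then $\ell_1\le3\ell_0$ and $\ell_0\asymp p$. For a word $v$ in these blocks put $\ell(v)=\sum\ell_{v_j}$.

Let $k=\lfloor\ell_0/(100\log\ell_0)\rfloor$. The interval $[(k-1)\ell_0,k\ell_0)$ contains at most $k$ values of $\ell$, one for each possible number of $1$'s. So it contains a point $\ell_*$ such that
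\begin{equation}\label{gap}
\ell(v)\notin(\ell_*,\ \ell_*+40\log k)\quad\text{for all }v .
\end{equation}
Put $T=e^{\ell_*+\ell_0+\ell_1}$. Then
\begin{equation}\label{sizes}
k^2\sim\frac{\log T}{50\log\log T},\qquad k=o(p),\qquad\log T=O(p^2),\qquad e^p,\,R=T^{o(1)} .
\end{equation}

For real $\xi,\eta$ let $q(\xi,\eta)=q_0e^{\beta(\xi+i\eta)}$. The function $e^{\alpha\xi}\tau_{q(\xi,\eta)}$ extends holomorphically to a fixed complex neighbourhood of $(0,0)$, with bounded norm $\|\cdot\|_\omega$. Its $\xi$-derivative $\dot\tau$ at the origin has the same periodic sums as $-\psi$. So
\[
\tau_{\xi,\eta}=e^{\alpha\xi}\tau_{q(\xi,\eta)}-\xi(\dot\tau+\psi)
\]
has the same periodic sums as $e^{\alpha\xi}\tau_{q(\xi,\eta)}$.

Let $\rho=C_0R/T$, where $C_0=C_0(\epsilon)$ is large. Fix $\eta\in[-\rho,\rho]$ and let $\xi$ range over the half-disc $\mathbb D_+=\{|\xi|\le\rho,\ \Im\xi\ge0\}$. Then $\|\tau_{\xi,\eta}-\tau_{q_0}\|_\omega\le C\rho$ and $\tau_{\xi,\eta}=\tau_{0,\eta}-\xi\psi+O(\rho^2)$, with $\tau_{0,\eta}$ real. For $-1/2\le\sigma\le3$ and $0\le t\le3T$, the weight $G=\exp(-s\tau_{\xi,\eta})$ therefore satisfies
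\begin{equation}\label{modulus}
\log|G|=-\sigma\tau_{q_0}-t(\Im\xi)\psi+O(T^{-1/2}).
\end{equation}
By Proposition \ref{potential}, $|G|\le2|q_0|^\sigma$. Hence Lemma \ref{det} applies with $K=2|q_0|^{-1/2}$ and $\Lambda=CT$. In this range $\ZZ(s,\xi)=D(G)$ satisfies
\begin{equation}\label{crude}
\log|\ZZ|\le CT^{1/2},\qquad\text{and}\qquad|\log\ZZ|\le1\ \text{ if }\sigma\ge1 .
\end{equation}

\begin{proposition}\label{complex}
Let $\xi_0=iR/T$ and $\mu=3\ell_0^{-1}\log k$, so that $\mu\to0$. For large $p$, uniformly in $\eta$, the function $\ZZ(\cdot,\xi_0)$ has at least $2^{k/4}T$ zeros with $-\mu\le\sigma\le1$ and $T\le t\le(1+\epsilon/4)T$.
\end{proposition}
\begin{proof}
Take $\xi=\xi_0$ and $s=-\mu+it$ with $T\le t\le2T$. In this proof $\|\cdot\|$ is the supremum norm.

\smallskip\emph{Step 1: the induced weight.}
Let $Y\subset X$ be the set of right-infinite $N$-concatenations, viewed as a full shift on the blocks $0,1$. Let $\hat G(y)=e^{-s\hat\tau(y)}$ be the product of $G(S^jy)$ over the positions $j$ of the first block.

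All points of $Y$ begin with $w_N$, so $z(Y)$ has diameter $O(e^{-\ell_0-\ell_1})$. Consequently $\hat\tau(ay)=\ell_a+O(e^{-\ell_0})$, and
\begin{equation}\label{quot}
\frac{g_a(z)-g_a(z')}{z-z'}=e^{\chi(a)}\big(1+O(e^{-\ell_0-\ell_1})\big),\qquad z\ne z'\in z(Y).
\end{equation}
By \eqref{modulus} and Proposition \ref{potential}, $|\hat G(ay)|\asymp k_a:=e^{\mu\ell_a}$, where $k^3=k_0\le k_1\le k^9$. Moreover, for every block word $v$,
\begin{equation}\label{osc}
\osc_{[av]}\hat G\le Ck^9e^{(\ell_*-\ell(v))/2}.
\end{equation}
This is trivial if $\ell(v)\le\ell_*$. Otherwise, by \eqref{quot}, $\tau_{q_0}$ contributes at most $C\exp(\ell_*-\ell(v)+C\ell(v)e^{-\ell_0})$ to the oscillation of $s\hat\tau$. The difference $\tau_{\xi,\eta}-\tau_{q_0}$ contributes at most $CRe^{-\ell(v)/2}$. Both are $O(e^{(\ell_*-\ell(v))/2})$.

\smallskip\emph{Step 2: good heights.}
Let $W=\{v:\ell(v)\le\ell_*\}$. Call $v$ a \emph{corner} if $v\in W$ and $v0\notin W$. For a corner $v$, let $\Delta_v$ be the alternating sum of the four numbers $\hat\tau(avb0^\infty)$, with sign $+$ when $a=b$.

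Replacing $\tau_{\xi,\eta}$ by $\tau_{q_0}$ changes $s\Delta_v$ by $O(Re^{-\ell(v)/2})=O(e^{-\ell_0})$. After this replacement,
\[
\Delta_v=\Re\big(\Phi(g_vz_A)-\Phi(g_vz_B)\big),\qquad z_A=z(A_N0^\infty),\quad z_B=z(B_N0^\infty).
\]
Here $\Phi$ is the sum of $\varphi\circ g_u$ over the nonempty suffixes $u$ of $B_N$, minus the same sum for $A_N$. Lemma \ref{words}(1) gives $\Phi'=2q^2(1+O(q))$ and $z_A-z_B=2d_{w_N}(1+O(q))$, with absolute constants. So
\[
\Phi'(z_A)(z_A-z_B)=-4e^{\chi(0)+\chi(1)}(1+O(q)).
\]
Put $\varkappa_v=-\Re\big(\Phi'(z_A)(z_A-z_B)\exp\sum_j\chi(v_j)\big)$. A corner has at most $k=o(p)$ blocks, and $|\vartheta(a)|\le4/p$ for each block. Hence $T\varkappa_v\asymp e^{\ell_*-\ell(v)}\in[1,e^{\ell_0}]$. By \eqref{quot},
\[
s\Delta_v=-it\varkappa_v+O(ke^{-\ell_0}).
\]

The number $\varkappa_v$ depends only on how many $0$'s and $1$'s there are in $v$, so it takes at most $k$ values on corners. Call $t$ \emph{good} if $\operatorname{dist}(t\varkappa_v,2\pi\mathbb Z)\ge k^{-2}$ for every corner. The other $t\in[T,2T]$ form $O(ke^{\ell_0})$ intervals of total length $O(T/k)$.

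Assume from now on that $t$ is good. For every corner $v$, the $2\times2$ matrix $\big(\hat G(avb0^\infty)/k_a\big)_{a,b}$ has entries of size $\asymp1$ and determinant of size $\asymp|1-e^{s\Delta_v}|\ge k^{-2}/C$.

\smallskip\emph{Step 3: a finite model.}
Call $[v]$ a \emph{cell} if $v\notin W$ and all proper prefixes of $v$ lie in $W$. The cells partition $Y$. Let $V$ be the space of functions constant on cells, so that $2^{k/3-2}\le\dim V\le2^{k+1}$. For $y$ in a cell $[v]$ put $\hat G_0(ay)=\hat G(av0^\infty)$. For $|\lambda|\le2$ put
\[
\hat G_\lambda=\hat G_0+\lambda(\hat G-\hat G_0),\qquad\hat L_\lambda=L_{\hat G_\lambda}.
\]
By \eqref{osc}, Lemma \ref{det} applies to these weights with parameters $(Ck^9,\,T,\,e^{-\ell_0/2})$.

The operator $\hat L_0$ preserves $V$, and $\hat L_0^m$ maps functions of the first $m$ blocks into $V$. Thus $D(\hat G_0)=\det(I-\mathsf M)$, where $\mathsf M=\hat L_0|_V$. (This matrix resembles the Walsh model of \cite{NZ}.) We claim that
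\begin{equation}\label{inverse}
\|u\|\le Ck^{-1}\|\mathsf Mu\|,\qquad u\in V .
\end{equation}

If $v$ is a corner, then $u$ is constant on $[0v]$ and on $[1v]$. On the cell $[vb]$ we have $\mathsf Mu=\sum_a\hat G(avb0^\infty)\,u|_{[av]}$. By Step 2, $k_1|u|\le Ck^2\|\mathsf Mu\|$ on $[1v]$.

If $[1v']$ is a cell, then $v'\in W$, because $\ell_1$ is the larger block length. So some $v'0^m$ is a corner, and the last bound holds on $[1v']$. It therefore holds on all of $[1]$. The definition of $\mathsf Mu$ now gives $k_0|u|\le Ck^2\|\mathsf Mu\|$ on $[0]$, and \eqref{inverse} follows.

\smallskip\emph{Step 4: removing the truncation.}
We claim that for $|\lambda|\le2$ there is no function $u$ on $Y$ with
\begin{equation}\label{quasi}
\|u\|=1,\qquad\var_nu\le T^5e^{-n\ell_0/2},\qquad\|u-\hat L_\lambda u\|\le e^{-(\log T)^2}.
\end{equation}
Indeed, for $v\notin W$ such a $u$ would satisfy
\[
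\osc_{[v]}u\le Ck^9\big(\osc_{[0v]}u+\osc_{[1v]}u+e^{(\ell_*-\ell(v))/2}\big)+2e^{-(\log T)^2}.
\]
Iterate this $n=\lceil\log T\rceil$ times. Since $k^9e^{-\ell_0/2}\to0$, we obtain
\[
\osc_{[v]}u\le Ck^9e^{(\ell_*-\ell(v))/2}+(Ck^9)^n\big(T^5e^{-n\ell_0/2}+e^{-(\log T)^2}\big)\le Ck^{-11},
\]
using \eqref{gap}. Hence $\|u-u_0\|\le Ck^{-11}$ for some $u_0\in V$. Also $\|\hat G_\lambda-\hat G_0\|\le Ck^{-11}$ by \eqref{osc} and \eqref{gap}. Thus $\mathsf Mu_0=u+O(k^{-2})$, contradicting \eqref{inverse}. By Lemma \ref{det}(2), $D(\hat G_\lambda)\ne0$.

\smallskip\emph{Step 5: restoring the other orbits.}
For $|\lambda|\le2$ let $G_\lambda$ equal $\lambda G$ on $\mathcal F$ and $G$ elsewhere. The set $\mathcal F$ depends on at most $3p$ letters, so Lemma \ref{det} applies with $\Lambda=CT$. By \eqref{modulus}, $|G|\le2$ everywhere and $|G|\le2\exp(-e^p)$ on $\mathcal F$.

Suppose $D(G_\lambda)=0$, and let $u$ be given by Lemma \ref{det}(2). Then $\|u-L_{G_0}u\|\le\epsilon_0:=8\exp(-e^p)$. The sum $L_{G_0}^nu(x)$ involves $u(wx)$ only for words $w$ free of $F_0,\dots,F_{N-1}$. Their cylinders meet $X$, by Lemma \ref{words}(3). Hence
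\[
1\le4^n\big(\sup\nolimits_X|u|+CT\omega^n+\epsilon_0\big).
\]
We may assume $\omega\le e^{-4}$. Taking $n=\lceil\log T\rceil$ then gives $\sup_X|u|\ge T^{-2}$.

By Lemma \ref{words}, $X$ consists of the tails of $N$-concatenations, and $Y=X\cap[w_N]$. For $x\in X$, the sum $L_{G_0}u(x)$ involves only preimages in $X$. Expand $u(x)$ repeatedly, stopping each branch when it enters $Y$. Every branch stops within $2p$ steps, and for $x\in Y$ the stopping points are $A_Nx$ and $B_Nx$. It follows that $\sup_Y|u|\ge T^{-3}$, and that $|u-\hat L_1u|\le4^{2p}\epsilon_0$ on $Y$. By \eqref{sizes}, the normalized restriction of $u$ to $Y$ satisfies \eqref{quasi} for $\hat L_1$. This is impossible, so $D(G_\lambda)\ne0$.

Periodic orbits in $X$ correspond bijectively to periodic orbits of the block shift. So $D(zG_0)$ equals the determinant of the block weight $ay\mapsto z^{|a|}\hat G(ay)$ for small $z$. By continuation to $z=1$, $D(G_0)=D(\hat G)$.

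\smallskip\emph{Step 6: the winding number.}
Let $I$ be an interval of good $t$. By Step 1, $\partial_s\mathsf M=-\mathsf M\ell+O(k^9e^{-\ell_0})$, where $\ell$ multiplies by $\ell_a$ on $[a]$. Thus
\[
\frac d{dt}\arg\det\mathsf M=\Re\tr(\mathsf M^{-1}\partial_s\mathsf M)\le-\tfrac12\ell_0\dim V .
\]
By \eqref{inverse}, all eigenvalues of $\mathsf M$ have modulus at least $2$. So $|D(\hat G_0)|\ge1$, and $\det(I-\mathsf M^{-1})$ has a continuous argument bounded by $\dim V$.

The function $\log(D(\hat G_\lambda)/D(\hat G_0))$ is holomorphic in $|\lambda|<2$, vanishes at $0$, and has real part at most $CT^{1/2}$. By the Borel--Carath\'eodory inequality it is $O(T^{1/2})$ at $\lambda=1$. The same argument then applies to $\log(D(G_\lambda)/D(G_0))$. Both logarithms are continuous in $t$. Hence the argument of $\ZZ(-\mu+it,\xi_0)$ decreases along $I$ by at least $\frac12\ell_0|I|\dim V-CT^{1/2}$.

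On the other three sides of $[-\mu,1]+iI$ the argument changes by $O(T^{1/2})$, by \eqref{crude}. For the horizontal sides, moved slightly to avoid zeros, this is the usual consequence of Jensen's formula on the discs $|s-1-it|\le3/2$; see \cite[\S9.4]{T}. Summing over the good intervals in $[T,(1+\epsilon/4)T]$, we find at least
\[
C^{-1}T\ell_0\dim V-Cke^{\ell_0}T^{1/2}\ge2^{k/4}T
\]
zeros.
\end{proof}

\subsection{Zeros in strips}
\begin{proof}[Proof of Theorem \ref{lower}]
Keep the notation above. Put $n=\lfloor2^{k/4}T\rfloor$ and
\[
\mathcal Q=\{-2\epsilon<\sigma<2,\ 0<t<2T\},\qquad\Theta(s)=s+\epsilon+4(s-iT)^2/T^2 .
\]
Let $\Psi(\xi)$ be the maximum of $n^{-1}\sum\Re\Theta(s_j)$ over all families of at most $n$ zeros of $\ZZ(\cdot,\xi)$ in $\mathcal Q$, counted with multiplicity. All these zeros have $\sigma<1$, so $0\le\Psi\le2$.

Only zeros with $\Re\Theta\ge0$ matter, and they stay in a compact subset of $\mathcal Q$. Hence $\Psi$ is continuous on $\mathbb D_+$. Near an interior point, the relevant zeros are roots of a Weierstrass polynomial, and they are locally holomorphic in $\xi$ off a discrete set. Off that set $\Psi$ is locally a maximum of harmonic functions. By continuity it is subharmonic in the whole interior.

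Proposition \ref{complex} gives $\Psi(\xi_0)\ge3\epsilon/4$. Choose $C_0$ so that the semicircle has harmonic measure at most $\epsilon/8$ from $\xi_0=i\rho/C_0$. The set of $\xi\in[-\rho,\rho]$ with $\Psi(\xi)\ge\epsilon/4$ then has harmonic measure at least $\epsilon/8$. On the diameter the Poisson kernel is at most $C_0/(\pi\rho)$, so this set has length at least $\epsilon\rho/(4C_0)$.

For such $\xi$ there are at least $\epsilon n/8$ zeros in $\mathcal Q$. By \eqref{same} they are zeros of $Z_c(e^{\alpha\xi}s)$, where $c$ corresponds to $q(\xi,\eta)$. Thus $\NN_c(3\epsilon,3T)\ge\epsilon n/8$. By \eqref{sizes} this exceeds the right side of \eqref{low} at $r=3T$, because $\log2/(4\sqrt{50})>1/50$.

Let $E_m$ be the open set of $q\in\mathcal S$ for which \eqref{low}, with $3\epsilon$ in place of $\epsilon$, holds for some $r\ge m$. Integrate over $\eta$. In the coordinate $\log q$, the set $E_m$ fills a proportion at least $\epsilon/(8C_0)$ of arbitrarily small squares centred at $q_0$. This holds for almost every $q_0\in\mathcal S$. By the Lebesgue density theorem, $\mathcal S\setminus E_m$ is null. Intersecting over $m$ and over rational $\epsilon$ proves \eqref{low} for almost every $q\in\mathcal S$.

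Let $\mathcal U$ be the union of the images of the sectors $\mathcal S$ under $q\mapsto-1/(4q^2)$. Countably many of these images cover $\mathcal U$. Almost every ray from the origin eventually stays in $\mathcal U$, so $\mathcal U$ has density one at infinity.

Finally, $|Z_c(1+it)|$ is bounded below. If $\log|Z_c|\le C\log^m(2+|s|)$ in $|\sigma|\le3$, Jensen's formula on the discs $|s-1-it|\le2$ would give $\NN_c(1/2,r)=O(r\log^mr)$. This contradicts \eqref{low}.
\end{proof}

\section{Final Comments}
A superlinear lower bound cannot hold for every map in Theorem \ref{upper}. For $f(z)=z^d$, formula \eqref{zeta} gives $Z(s)=\prod_{j\ge0}(1-d^{1-s-j})$, which has $O(r)$ zeros up to height $r$ in each strip.

Christianson's conjecture for Cantor Julia sets is not settled here. Our argument is limited by \eqref{gap}. We obtain that gap only for words of up to about $p/\log p$ blocks, and this is the source of the square root in \eqref{low}.

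\appendix
\section{}
The components of $\Omega_h$ need not be small or convex, so we compute traces by Gaussian regularization.

\begin{lemma}\label{trace}
For $h\le h_0$, the trace of $\LL(s)^n$ on $H^2(\Omega_h)$ equals the inner sum in \eqref{zeta}.
\end{lemma}
\begin{proof}
Fix $\kappa h<h_1<h_2<h$ and let $U=\Omega_{h_2}\cap\RR^2$. With $z^2=z_1^2+z_2^2$, define
\[
P_\lambda u(z)=\frac\lambda\pi\int_Ue^{-\lambda(z-x')^2}u(x')\,dx' .
\]
We claim that $P_\lambda:H^2(\Omega_h)\to H^2(\Omega_{h_1})$ converges in norm to the restriction map as $\lambda\to\infty$.

Let $z=x+iy\in Q(\zeta,h_1)$ and $a=|y|+(h_2-h_1)/\max_\JJ\varrho$. The Gaussian has integral $1$ over $\RR^2$, and the region $|x'-x|\ge a$ contributes an exponentially small amount. By Stokes' theorem we may deform the disc $|x'-x|\le a$, inside $Q(\zeta,h_2)$, to the cone
\[
z'=x'+iy(1-|x'-x|/a).
\]
On the cone, $\Re(z-z')^2=(1-|y|^2/a^2)|x-x'|^2$, and $|y|/a$ is bounded away from $1$. Also $|u(z')-u(z)|\le C|x-x'|\,\|u\|_{H^2}$. Hence $|P_\lambda u(z)-u(z)|\le C\lambda^{-1/2}\|u\|_{H^2}$, which proves the claim.

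By Propositions \ref{norm} and \ref{sing}, $\LL(s)^n:H^2(\Omega_{h_1})\to H^2(\Omega_h)$ is trace class. The operator $\LL(s)^nP_\lambda$ is an integral of operators of rank one, so
\[
\tr\LL(s)^n=\lim_{\lambda\to\infty}\tr\big(\LL(s)^nP_\lambda\big)=\lim_{\lambda\to\infty}\frac\lambda\pi\int_U\sum_g|g'(x)|^se^{-\lambda|g(x)-x|^2}\,dx,
\]
where $g$ runs over the local branches of $f^{-n}$. By \eqref{contract}, a fixed point of $g$ in $\overline U$ lies in every $\Omega_{\kappa^jh}$, hence in $\JJ$. By Laplace's method it contributes $|g'|^s/|1-g'|^2$.
\end{proof}

\end{document}
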